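\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\def\ee{\varepsilon}
\def\RR{{\bf R}}
\def\KK{{\bf K}}
\def\EE{{\cal E}}
\def\FF{{\cal F}}
\def\SH{{\rm SH}^+}
\def\pf{\noindent{\bf Proof.} }
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{\Large\bf Conditional Lifetimes and Conditional Gauge for Symmetric Stable Processes on Arbitrary Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a symmetric $\alpha$-stable process in $\RR^n$, where $0<\alpha<2$ and $n>\alpha$. Let $\lambda(D)$ be the bottom of its Dirichlet spectrum in an open set $D$. We prove that the conditional gauge theorem holds on $D$ for all Kato class potentials if and only if $\lambda(D)>0$. In particular it holds on every open set of finite measure. The largest expected conditional lifetime in $D$ is comparable to $1/\lambda(D)$, and the 3G inequality holds on every open set, with constants depending only on $n$ and $\alpha$. Finally, for any $D$ and any signed potential that is locally in the Kato class, the perturbed and unperturbed Green functions are comparable if and only if their actions on one explicit function are comparable.
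\end{abstract}

\section{Introduction}

Fix $0<\alpha<2$ and an integer $n>\alpha$. The symmetric $\alpha$-stable process $X$ in $\RR^n$ is the L\'evy process with $E^0[e^{i\xi\cdot X_t}]=e^{-t|\xi|^\alpha}$. It jumps from $x$ to $y$ with intensity $J(x,y)=A(n,\alpha)|x-y|^{-n-\alpha}$, and its Green function $G(x,y)$ is a constant multiple of $|x-y|^{\alpha-n}$.

\begin{defn}
For a Borel function $q$ on $\RR^n$ put
\[
M_q(r)=\sup_{x\in\RR^n}\int_{|x-y|\le r}|q(y)|\,|x-y|^{\alpha-n}dy .
\]
The {\bf Kato class} $\KK_{n,\alpha}$ consists of those $q$ for which $M_q(r)\to0$ as $r\downarrow0$.
\end{defn}

Let $D\subset\RR^n$ be a nonempty open set with exit time $\tau_D$. Let $X^D$ be the process killed at $\tau_D$, with generator $L^D$ and Green function $G_D$. We write $\lambda(D,q)$ for the bottom of the spectrum of $-(L^D+q)$, and $\lambda(D)=\lambda(D,0)$. Put
\[
e_q(t)=\exp\Big(\int_0^tq(X_s)\,ds\Big),\qquad g(x)=E^x[e_q(\tau_D)] .
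\]
The pair $(D,q)$ is called {\it gaugeable} if the gauge $g$ is bounded on $D$.

Let $\SH$ be the class of excessive functions of $X^D$ that are neither identically zero nor identically infinite. For $h\in\SH$ and $h(x)<\infty$, let $P^x_h$ be the law of the $h$-conditioned process, and let $\zeta$ be its lifetime. Suprema over $(x,h)$ are taken over all such pairs. We write $P^x_z$ when $h$ is
\begin{itemize}
\item the Green function $G_D(\cdot,z)$, for $z\in D\setminus\{x\}$;
\item the Poisson kernel $K_D(\cdot,z)=\int_DG_D(\cdot,y)J(y,z)\,dy$, for $z\notin\overline D$;
\item the Martin kernel with pole $z$, for $z\in\partial D$. It exists for every open set by \cite[Theorem 2]{BKK}.
\end{itemize}
Our starting point is the conditional gauge theorem of Chen and Song \cite{CS2}.

\begin{thm}\label{t:CS}
If $D$ is a bounded Lipschitz domain, $n\ge2$, $q\in\KK_{n,\alpha}$ and $(D,q)$ is gaugeable, then there is $c>1$ such that $c^{-1}\le E^x_z[e_q(\zeta)]\le c$ for $x\in D$ and $z\in\RR^n$.
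\end{thm}

The case of $C^{1,1}$ domains is in \cite{CS1}, and Lipschitz domains were treated independently by Bogdan and Byczkowski \cite{BB}. Abstract conditional gauge theorems were later proved by Chen and Song \cite{CS3}, Chen \cite{Ch} and Takeda \cite{T}. To apply them to Kato class potentials one needs a 3G inequality. As far as we know, the widest class of bounded sets for which this has been available is that of $\kappa$-fat sets, which contain a ball of radius $\kappa r$ within distance $r$ of each boundary point, for all small $r$. See Song and Wu \cite{SW}, Hansen \cite{H} and Kim and Lee \cite{KL}. For such sets Frazier, Nazarov and Verbitsky \cite{FNV} obtained exponential bounds for the conditional gauge when $q\ge0$.

Conditional lifetimes are known to be bounded on every bounded open set, with a bound depending on the set. This follows from \cite[Theorem 4.1]{CS2} and the intrinsic ultracontractivity proved by Kulczycki \cite{Ku}. For Brownian motion, the theorems of Cranston and McConnell \cite{CM} and Bass and Burdzy \cite{BaBu} require no regularity of the boundary, but they are planar results. In higher dimensions the Brownian 3G inequality fails on some bounded domains \cite{AL}.

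\medskip

In this paper we determine all the open sets on which Theorem \ref{t:CS} is true. We show in Theorem \ref{t:cgt} that
\begin{center}
{\it the conditional gauge theorem holds on $D$ for all $q\in\KK_{n,\alpha}$\\ if and only if $\lambda(D)>0$.}
\end{center}
In that case the bounds are uniform over $h\in\SH$, and gaugeability is equivalent to $\lambda(D,q)>0$. This covers all open sets of finite measure. It also covers sets such as slabs, where the spectrum is not discrete, and $q$ need not decay at infinity. For lifetimes we prove in Theorem \ref{t:life} that, for every open set,
\[
\lambda(D)^{-1}\le\sup_{x,h}E^x_h[\zeta]\le C(n,\alpha)\,\lambda(D)^{-1}.
\]

We then remove the restrictions on both $D$ and $q$. Let $V_q$ be the Green function of $L^D+q$, so that $V_q/G_D$ is the conditional gauge. Theorem \ref{t:gen} proves the conditional gauge theorem on every open set, under an explicit condition on $|q|$ which is also necessary when $q$ has constant sign. For signed $q$ no condition on $|q|$ can capture the effect of cancellation. Theorem \ref{t:one} gives a necessary and sufficient condition in this case too. For any $D$ and any $q$ locally in the Kato class,
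\[
V_q\ \hbox{is comparable to}\ G_D\quad\Longleftrightarrow\quad V_q\psi\ \hbox{is comparable to}\ G_D\psi,
\]
where $\psi(x)=(1+|x|^2)^{-(n+\alpha)/2}$. In particular, two-sided bounds on the conditional gauge for a single exterior pole imply such bounds for all interior poles.

The proof in \cite{CS2} goes through intrinsic ultracontractivity, which may fail even for sets of finite measure (see \cite{Kw}). We instead start from the factorization of harmonic functions due to Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}; see \cite{CC,CW} for related results on more general processes. From it we derive a 3G inequality with a universal constant. The argument is in the tradition of \cite{CFZ,H}, with local mean exit times in place of interior reference points. The main theorem of \cite{FNV} then becomes applicable to every open set. Section 6 needs a different method, a summation over the size of the largest jump. Its tools are the removal of large jumps \cite{Me} and exponential weights \cite{CT,CKS}.

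\section{Preliminaries}

From now on $D$ is an arbitrary nonempty open set, and functions on $D$ are extended by zero. Unless we say otherwise, $C$ denotes a positive constant depending only on $n$ and $\alpha$, and $f_1\asymp f_2$ means $C^{-1}f_2\le f_1\le Cf_2$. The Dirichlet form of $X^D$ is
\[
\EE(\phi,\phi')=\frac12\iint(\phi(x)-\phi(y))(\phi'(x)-\phi'(y))J(x,y)\,dx\,dy,
\]
with domain $\FF_D$, the closure of $C_c^\infty(D)$. The function $G_D$ is symmetric and strictly positive on $D\times D$, even if $D$ is disconnected, and it is infinite on the diagonal.

We use the following standard facts (see \cite{BG,ChW}). Each $h\in\SH$ is an increasing limit of potentials $G_Df_k$ with $f_k\ge0$. If $T$ is a stopping time and $Z\ge0$ is determined at time $T$, then
\begin{equation}\label{e:h}
E^x_h[Z;\,T<\zeta]=h(x)^{-1}E^x[Zh(X_T);\,T<\tau_D].
\end{equation}
Let $p^D$ be the transition density of $X^D$. For distinct $x,y\in D$, the measure $G_D(x,y)P^x_y$ is the mixture, with weight $p^D(t,x,y)\,dt$, of the bridges of $X^D$ from $x$ to $y$ of length $t$. Time reversal therefore carries $P^x_y$ to $P^y_x$. It follows that
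\[
V_q(x,y):=G_D(x,y)\,E^x_y[e_q(\zeta)]
\]
is symmetric, and that for $f\ge0$,
\begin{equation}\label{e:V}
V_qf(x)=\int_DV_q(x,y)f(y)\,dy=E^x\int_0^{\tau_D}e_q(t)f(X_t)\,dt .
\end{equation}
We use $V_q$ only when $q$ has constant sign or $\int_0^\zeta|q(X_t)|\,dt<\infty$ almost surely.

For $x\in D$ and $r>0$ put
\[
s(x,r)=E^x[\tau_{D\cap B(x,r)}],\qquad I_{x,r}(f)=\int(r+|u-x|)^{-n-\alpha}f(u)\,du .
\]
Then $0<s(x,r)\le Cr^\alpha$. For $f\ge0$ we have $I_{x,r}(f)\asymp I_{y,r'}(f)$ if $|x-y|\le4r$ and $r/4\le r'\le4r$. The next result is \cite[Lemmas 5 and 7]{BKK}, after scaling.

\begin{lemma}\label{l:BKK}
Let $x\in D$, $r>0$ and $U=D\cap B(x,r)$.
\begin{description}
\item{(1)} $P^x(X_{\tau_U}\notin B(x,r))\le Cr^{-\alpha}s(x,r)$.
\item{(2)} If $f\ge0$ vanishes off $D$ and $f(y)=E^y[f(X_{\tau_U})]$ for $y\in U$, then
\[
f(y)\asymp E^y[\tau_U]\int_{|u-x|\ge r/2}|u-x|^{-n-\alpha}f(u)\,du,\qquad y\in D\cap B(x,r/2).
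\]
\end{description}
\end{lemma}

In \cite{BKK}, part (2) is stated for Poisson integrals of measures on $B(x,r)^c$. Our $f$ is such an integral, since $X_{\tau_U}$ has the Poisson kernel of $U$ as its density on $B(x,r)^c$.

\begin{lemma}\label{l:s}
Let $x$, $r$ and $U$ be as above.
\begin{description}
\item{(1)} $s(x,r)\le s(x,R)\le C(R/r)^\alpha s(x,r)$ for $R\ge r$.
\item{(2)} If $f$ is as in Lemma \ref{l:BKK}(2), then $f(x)\asymp s(x,r)I_{x,r}(f)$.
\item{(3)} If $D'$ is bounded and open, $U\subset D'\subset D$ and $f(y)=E^y[\tau_{D'}]$, then $f(x)\asymp s(x,r)(1+I_{x,r}(f))$.
\end{description}
\end{lemma}

\pf (1) By the strong Markov property, $s(x,R)-s(x,r)\le CR^\alpha P^x(X_{\tau_U}\notin B(x,r))$. Apply Lemma \ref{l:BKK}(1).

(2) Since $E^y[\tau_U]\le Cr^\alpha$, Lemma \ref{l:BKK}(2) bounds $r^{-n-\alpha}\int_{B(x,r/2)}f$ by $C$ times the integral appearing there. That integral is therefore comparable to $I_{x,r}(f)$.

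(3) Write $f(y)=E^y[\tau_U]+f_1(y)$. Part (2) applies to $f_1$, and $0\le I_{x,r}(f)-I_{x,r}(f_1)\le C$. \qed

We shall use Schur's test: if a symmetric nonnegative kernel operator $S$ satisfies $Sf\le\beta f$ for some $0<f<\infty$, then its $L^2$ norm is at most $\beta$. We also need the following familiar duality.

\begin{lemma}\label{l:BS}
Let ${\cal Q}$ be a nonnegative closed symmetric form on $L^2(U)$ with a positivity preserving semigroup. Let $W$ be the kernel of the time integral of this semigroup, and let $w\ge0$. Then the norm of $f\mapsto W(wf)$ on $L^2(w\,dx)$ is the least $\beta$ such that $\int w\phi^2dx\le\beta{\cal Q}(\phi,\phi)$ for all $\phi$ in the form domain.
\end{lemma}

\pf Let ${\cal H}$ be the operator of ${\cal Q}$. For bounded $w$ and $\ee>0$,
\[
\|w^{1/2}({\cal H}+\ee)^{-1}w^{1/2}\|=\|w^{1/2}({\cal H}+\ee)^{-1/2}\|^2 .
\]
Let $\ee\downarrow0$, and treat general $w$ by truncation and monotone convergence. \qed

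The last tool is the upper bound in \cite[Theorem 1.1]{FNV}. The proof there uses only an upper bound for the operator norm, and we state the result accordingly.

\begin{thm}\label{t:FNV}
Let $(\Omega,\omega)$ be a $\sigma$-finite measure space, and let $K:\Omega\times\Omega\to(0,\infty]$ be symmetric and measurable. Assume that $d=1/K$ satisfies $d(x,z)\le\kappa(d(x,y)+d(y,z))$, and that the operator with kernel $K$ has norm at most $\beta<1$ on $L^2(\omega)$. Put $K_1=K$ and $K_{i+1}(x,y)=\int K(x,u)K_i(u,y)\,\omega(du)$. Then
\[
\sum_{i\ge1}K_i\le K\exp\big(C(\kappa,\beta)\,K_2/K\big).
\]
\end{thm}

\section{The 3G Theorem}

\begin{thm}\label{t:G}
For distinct $x,y\in D$ and $r=|x-y|$,
\[
G_D(x,y)\asymp r^{-n-\alpha}s(x,r)\,s(y,r).
\]
\end{thm}

\pf Let $k(u)=(r+|u-x|)^{-n-\alpha}$. Lemma \ref{l:s}(1) and (2), applied to $G_D(\cdot,y)$ with radius $r/3$, give $G_D(x,y)\asymp s(x,r)\,G_Dk(y)$. With $U=D\cap B(y,r/3)$ we have
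\[
G_Dk(y)=G_Uk(y)+E^y[G_Dk(X_{\tau_U});\,X_{\tau_U}\in D].
\]
The first term is comparable to $r^{-n-\alpha}s(y,r)$. By scaling, $G_Dk\le Gk\le Cr^{-n}$. So by Lemma \ref{l:BKK}(1) the second term is at most $Cr^{-n-\alpha}s(y,r)$. \qed

For distinct $x,y,z\in D$ define
\[
\Gamma(x,y,z)=\frac{G_D(x,y)G_D(y,z)}{G_D(x,z)},\qquad H(x,y)=\frac{s(y,|x-y|)^2}{|x-y|^{n+\alpha}} .
\]

\begin{thm}[3G Theorem]\label{t:3G}
If $|z-x|\wedge|z-y|\ge|x-y|/2$, then
\begin{equation}\label{e:3Ga}
\Gamma(x,y,z)\asymp H(x,y).
\end{equation}
For all distinct $x,y,z\in D$,
\begin{equation}\label{e:3Gb}
\Gamma(x,y,z)\le C\big(H(x,y)+H(z,y)\big)\le C\big(|x-y|^{\alpha-n}+|y-z|^{\alpha-n}\big).
\end{equation}
\end{thm}

\pf Put $r=|x-y|$. For the first assertion, apply Lemma \ref{l:s}(2) to $G_D(\cdot,z)$ at $x$ and at $y$, with radius $r/3$. This gives $G_D(y,z)/G_D(x,z)\asymp s(y,r)/s(x,r)$, and (\ref{e:3Ga}) follows from Theorem \ref{t:G}.

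Since (\ref{e:3Gb}) is symmetric in $x$ and $z$, we may assume $r\le|y-z|$. If $\rho:=|x-z|\ge r/2$, use (\ref{e:3Ga}). Otherwise $r\le|y-z|\le3r/2$, and Theorem \ref{t:G} and Lemma \ref{l:s}(1) give
\[
\Gamma(x,y,z)\asymp H(x,y)\Big(\frac\rho r\Big)^{n+\alpha}\frac{s(x,r)\,s(z,r)}{s(x,\rho)\,s(z,\rho)}\le C\Big(\frac\rho r\Big)^{n-\alpha}H(x,y).
\]
The last inequality in (\ref{e:3Gb}) holds because $s(y,r)\le Cr^\alpha$. \qed

\begin{corollary}\label{c:qm}
Let $D_R=D\cap B(0,R)$ and $\mu_R(x)=E^x[\tau_{D_{3R}}]$. Then $d(x,y)=\mu_R(x)\mu_R(y)/G_D(x,y)$ satisfies
\[
d(x,z)\le C(d(x,y)+d(y,z)),\qquad x,y,z\in D_R .
\]
\end{corollary}

\pf We may assume that the points are distinct. Lemma \ref{l:s}(3) with $r=|x-y|$ gives $\mu_R(y)/\mu_R(x)\asymp s(y,r)/s(x,r)$. Hence $H(x,y)\asymp G_D(x,y)\mu_R(y)/\mu_R(x)$, and likewise with $z$ in place of $x$. Insert this in (\ref{e:3Gb}) and multiply by $\mu_R(x)\mu_R(z)/(G_D(x,y)G_D(y,z))$. \qed

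\section{Conditional Lifetimes}

For a Borel function $q$ on $D$ define
\[
\|q\|_D=\sup_{x\in D}\int_DH(x,y)|q(y)|\,dy,\qquad N_D(q)=\sup_{x,h}E^x_h\int_0^\zeta|q(X_t)|\,dt .
\]

\begin{prop}\label{p:N}
We have $\displaystyle N_D(q)=\sup_{x\ne z}\int_D\Gamma(x,y,z)|q(y)|\,dy\asymp\|q\|_D$.
\end{prop}

\pf Call the middle quantity $N$. By (\ref{e:h}), the expectation in the definition of $N_D(q)$ equals $G_D(|q|h)(x)/h(x)$. Taking $h=G_D(\cdot,z)$ gives $N\le N_D(q)$. Conversely, $G_D(|q|h)\le Nh$ holds for potentials $h=G_Df$ by Fubini's theorem, and then for all $h\in\SH$ by monotone convergence. So $N=N_D(q)$, and $N\le C\|q\|_D$ by (\ref{e:3Gb}).

For the reverse bound we claim that $H(x,y)\le C\Gamma(x,y,z)$ whenever $|x-y|\le2|x-z|$. Put $r=|x-y|$ and $\rho=|y-z|$. If $\rho\ge r/2$, the claim follows from (\ref{e:3Ga}). If $\rho<r/2$, then (\ref{e:3Ga}) applies with $x$ and $z$ interchanged, and Lemma \ref{l:s}(1) gives
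\[
\Gamma(x,y,z)\asymp s(y,\rho)^2\rho^{-n-\alpha}\ge C^{-1}(r/\rho)^{n-\alpha}H(x,y).
\]
Now integrate the claim against $|q(y)|\,dy$ and let $|x-z|$ tend to $\sup_{u\in D}|x-u|$. \qed

The first assertion of the next lemma is known (see \cite{GS}); we include a short proof.

\begin{lemma}\label{l:kato}
We have $\lambda(D)^{-1}\le\sup_xE^x[\tau_D]\le C\lambda(D)^{-1}$. If $\lambda(D)>0$, then
\[
\|q\|_D\le CM_q\big(\lambda(D)^{-1/\alpha}\big).
\]
\end{lemma}

\pf The lower bound is Schur's test for $G_D$ with the function $1$. Suppose $\lambda=\lambda(D)>0$. Then
\[
\|p^D(t,x,\cdot)\|_2\le e^{-\lambda t/2}\|p^D(t/2,x,\cdot)\|_2\le Ce^{-\lambda t/2}t^{-n/(2\alpha)} .
\]
Applying the Cauchy--Schwarz inequality on $B(x,at^{1/\alpha})$, we get
\[
P^x(\tau_D>t)\le P^0(|X_1|\ge a)+Ca^{n/2}e^{-\lambda t/2}.
\]
This is at most $1/2$ for suitable $a=a(n,\alpha)$ and $t=C/\lambda$. The Markov property then gives $E^x[\tau_D]\le2t$.

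With $\rho=\lambda^{-1/\alpha}$ it follows that
\[
H(x,y)\le C\min\big(|x-y|^{\alpha-n},\ \rho^{2\alpha}|x-y|^{-n-\alpha}\big).
\]
So $B(x,\rho)$ contributes at most $CM_q(\rho)$ to $\int H(x,y)|q(y)|\,dy$. The integral of $|q|$ over any ball of radius $\rho$ is at most $\rho^{n-\alpha}M_q(\rho)$, and the shell $2^k\rho\le|y-x|<2^{k+1}\rho$ is covered by $C2^{kn}$ such balls. This shell therefore contributes at most $C2^{-k\alpha}M_q(\rho)$. Sum over $k\ge0$. \qed

\begin{thm}[Conditional Lifetimes]\label{t:life}
For every nonempty open set $D$,
\[
\lambda(D)^{-1}\le\sup_{x,h}E^x_h[\zeta]\le C\lambda(D)^{-1}.
\]
In particular $\sup_{x,h}E^x_h[\zeta]\le C|D|^{\alpha/n}$.
\end{thm}

\pf For the lower bound take $h=1$. For the upper bound apply Proposition \ref{p:N} and Lemma \ref{l:kato} to $q=1$, noting that $M_1(\rho)=C\rho^\alpha$. Finally,
\[
\lambda(D)^{-1}\le\sup_x\int_DG(x,y)\,dy\le C|D|^{\alpha/n}.
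\]
\qed

\section{Conditional Gauge Theorem}

We begin with an arbitrary open set. If $\|q\|_D<\infty$, then $e_q(\zeta)$ is well defined under every $P^x_h$, by Proposition \ref{p:N}. This includes the case $h=1$, where $\zeta=\tau_D$ may be infinite.

\begin{thm}\label{t:gen}
Suppose that $\|q\|_D<\infty$, and put $N=N_D(q)$. Then $E^x_h[e_q(\zeta)]\ge e^{-N}$ for all $(x,h)$, and the following are equivalent.
\begin{description}
\item{(a)} $(D,q)$ is gaugeable.
\item{(b)} For some $\ee>0$, $\ \EE(\phi,\phi)-\int q\phi^2dx\ge\ee\,\EE(\phi,\phi)$ for all $\phi\in\FF_D$.
\item{(c)} $V_q\le c\,G_D$ off the diagonal, for some $c<\infty$.
\item{(d)} $\sup_{x,h}E^x_h\big[\sup_{t\le\zeta}e_q(t)\big]<\infty$.
\end{description}
The bounds in (c) and (d) depend only on $n$, $\alpha$ and upper bounds for $\|q\|_D$ and $\sup g$.

Conversely, if $q$ has constant sign and $V_q/G_D$ is bounded away from $0$ and $\infty$, then $\|q\|_D<\infty$.
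\end{thm}

\pf The lower bound is Jensen's inequality. Let $W=V_{-q^-}$, with $W=\infty$ on the diagonal. Then $e^{-N}G_D\le W\le G_D$. Let $\beta$ be the norm of $Sf=W(q^+f)$ on $L^2(q^+dx)$.

\smallskip
{\it (a) implies $\beta<1$.} We have
\[
e_{q^+}(\tau_D)=1+\int_0^{\tau_D}q^+(X_t)\exp\Big(\int_t^{\tau_D}q^+(X_u)\,du\Big)dt .
\]
Multiply by $e_{-q^-}(\tau_D)$ and use the Markov property to get
\[
g(x)=E^x[e_{-q^-}(\tau_D)]+Sg(x)\ge e^{-N}+Sg(x).
\]
Schur's test gives $\beta\le1-e^{-N}/\sup g$.

\smallskip
{\it $\beta<1$ is equivalent to (b).} Since $G_D|q|\le N$, Schur's test and Lemma \ref{l:BS} give $\int|q|\phi^2\le N\EE(\phi,\phi)$. Thus $W$ is the Green function of the form ${\cal Q}(\phi,\phi)=\EE(\phi,\phi)+\int q^-\phi^2$ on $\FF_D$, and $\EE\le{\cal Q}\le(1+N)\EE$. By Lemma \ref{l:BS} again, $\beta<1$ if and only if ${\cal Q}(\phi,\phi)-\int q^+\phi^2$ dominates a positive multiple of ${\cal Q}(\phi,\phi)$. This is (b).

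\smallskip
{\it $\beta<1$ implies (c).} Expand $e_{q^+}(\zeta)$ in a power series and use the Markov property under $P^x_y$. This gives $V_q=\sum_{i\ge1}W_i$ off the diagonal, where
\[
W_1=W,\qquad W_{i+1}(x,y)=\int_DW(x,u)q^+(u)W_i(u,y)\,du .
\]
Let $W_i^R$ be defined in the same way, with all integrals restricted to $D_R$. We apply Theorem \ref{t:FNV} with
\[
\Omega=D_R,\qquad K(x,y)=\frac{W(x,y)}{\mu_R(x)\mu_R(y)},\qquad\omega(dx)=\mu_R(x)^2q^+(x)\,dx .
\]
By Corollary \ref{c:qm} we may take $\kappa=Ce^N$. Under the map $f\mapsto\mu_Rf$, the operator with kernel $K$ is unitarily equivalent to the compression of $S$ to $D_R$, so its norm is at most $\beta$. Also $K_i(x,y)=W_i^R(x,y)/(\mu_R(x)\mu_R(y))$ and $K_2/K\le W_2/W\le Ne^N$. Hence
\[
\sum_iW_i^R\le W\exp\big(C(\kappa,\beta)Ne^N\big)
\]
off the diagonal of $D_R\times D_R$. Let $R\to\infty$.

\smallskip
{\it (c) implies (d).} We have $\sup_{t\le\zeta}e_q(t)\le1+\int_0^\zeta e_q(t)q^+(X_t)\,dt$. By (\ref{e:h}) and (\ref{e:V}), the $P^x_h$-expectation of the right side is
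\[
1+V_q(q^+h)(x)/h(x)\le1+cN .
\]
Finally, (d) with $h=1$ gives (a).

\smallskip
For the converse, suppose $c^{-1}G_D\le V_q\le cG_D$. If $q\ge0$, Jensen's inequality gives $\int\Gamma(x,y,z)q(y)\,dy\le\log c$. If $q\le0$, then $\int_0^\zeta e_q(t)|q(X_t)|\,dt\le1$. Taking expectations under $P^x_z$ yields
\[
\int_DV_q(x,y)|q(y)|G_D(y,z)\,dy\le G_D(x,z),
\]
so that $\int\Gamma(x,y,z)|q(y)|\,dy\le c$. In both cases Proposition \ref{p:N} gives $\|q\|_D<\infty$. \qed

\begin{thm}[Conditional Gauge Theorem]\label{t:cgt}
Let $D$ be a nonempty open set.
\begin{description}
\item{(1)} Suppose that $\lambda(D)>0$ and $q\in\KK_{n,\alpha}$. Then $(D,q)$ is gaugeable if and only if $\lambda(D,q)>0$. In that case there is $c>1$ such that
\[
c^{-1}\le\inf_{x,h}E^x_h[e_q(\zeta)]\le\sup_{x,h}E^x_h[e_q(\zeta)]\le c .
\]
In particular $c^{-1}\le E^x_z[e_q(\zeta)]\le c$ for all $x\in D$ and $z\in\RR^n\setminus\{x\}$. The constant depends only on $n$, $\alpha$, $M_q(\lambda(D)^{-1/\alpha})$ and $\sup g$.
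\item{(2)} Suppose that $\lambda(D)=0$. Then the function $q=-1$ is in $\KK_{n,\alpha}$ and $(D,q)$ is gaugeable, but $\inf_{x\ne y\in D}E^x_y[e_q(\zeta)]=0$.
\end{description}
\end{thm}

\pf (1) For $q\in\KK_{n,\alpha}$, $M_q(r)$ is finite for every $r$. So $\|q\|_D<\infty$ by Lemma \ref{l:kato}, and Theorem \ref{t:gen} applies. It remains to identify its condition (b) with $\lambda(D,q)>0$. Clearly (b) gives $\lambda(D,q)\ge\ee\lambda(D)>0$. For the converse, recall that Kato class functions satisfy $\int|q|\phi^2\le\frac12\EE(\phi,\phi)+B\|\phi\|_2^2$ for some $B<\infty$. If $\lambda(D,q)>0$, it follows that
\[
\tfrac12\EE(\phi,\phi)\le\Big(1+\frac B{\lambda(D,q)}\Big)\Big(\EE(\phi,\phi)-\int q\phi^2dx\Big).
\]

(2) Here $g\le1$. If $G_D\le cV_{-1}$, then $E^x[\tau_D]\le cV_{-1}1(x)\le c$ by (\ref{e:V}). Lemma \ref{l:kato} would then give $\lambda(D)>0$. \qed

For locally bounded $q$ that is bounded above, the link between gaugeability and $\lambda(D,q)$ can also be read from the recent decay estimates of \cite{KMPW}.

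\medskip
\noindent{\bf Example.} The upper bound can also fail when $\lambda(D)=0$. Let $D=\{y:y_n>0\}$ and $q(y)=\ee(1+y_n)^{-\alpha}$ on $D$. The killing rate $\int_{D^c}J(y,u)\,du$ is a multiple of $y_n^{-\alpha}$, and by the L\'evy system formula its Green potential is at most $1$. For small $\ee$, Khas'minskii's lemma therefore gives $1\le g\le2$. On the other hand, $H(x,y)\asymp|x-y|^{\alpha-n}$ when $y_n\ge|x-y|/2$, so $\|q\|_D=\infty$. By the last part of Theorem \ref{t:gen}, $V_q/G_D$ is unbounded.

\medskip
\noindent{\bf Remark.} Theorems \ref{t:life} and \ref{t:cgt}(1) extend to $n=1\le\alpha$, apart from the stated dependence of $c$. Here the Kato class is defined by $\lim_{t\downarrow0}\sup_xE^x\int_0^t|q(X_u)|\,du=0$, which agrees with our definition when $n>\alpha$. Realize $X$ as the first coordinate of the planar stable process, and regard $q$ and $h$ as functions on $D\times\RR$. The Kato condition, excessivity, the gauge and the conditioned law of the first coordinate are all preserved. Moreover $\lambda(D\times\RR,q)=\lambda(D,q)$. One inequality follows from $|\xi|^\alpha\ge|\xi_1|^\alpha$, and the other from test functions $\phi(x_1)\chi(x_2/R)$ with $R\to\infty$. So the planar theorems apply.

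\section{Potentials of Arbitrary Size and Sign}

For signed $q$, the condition $\|q\|_D<\infty$ is not necessary. For instance, on $D=\RR^n$ the function $f=2+\sin x_1$ solves $(L^D+q)f=0$ with $q=\sin x_1/(2+\sin x_1)$. The Doob transform by $f$ is a stable-like process, so $V_q$ is comparable to $G$ by \cite{CK}, although $\|q\|_D=\infty$.

In this section we assume only that $q$ is {\it locally in the Kato class}, that is, $q1_F\in\KK_{n,\alpha}$ for every compact $F\subset D$. Under $P^x_y$ with $y\in D$, the path is relatively compact in $D$. So $\int_0^\zeta|q(X_t)|\,dt<\infty$ almost surely by (\ref{e:3Gb}), and $V_q$ is well defined with values in $(0,\infty]$. Put
\[
\langle x\rangle=(1+|x|^2)^{1/2},\qquad\psi(x)=\langle x\rangle^{-n-\alpha}.
\]

\begin{thm}\label{t:one}
Let $D$ be a nonempty open set and let $q$ be locally in the Kato class. The following are equivalent.
\begin{description}
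\item{(a)} For some $b\ge1$, $\ b^{-1}G_D\psi\le V_q\psi\le b\,G_D\psi$ on $D$.
\item{(b)} For some $c\ge1$, $\ c^{-1}\le E^x_y[e_q(\zeta)]\le c$ for all distinct $x,y\in D$.
\end{description}
When (a) holds, one can take $c=c(n,\alpha,b)$.
\end{thm}

That (b) implies (a) follows by integration. We assume (a) from now on, and we allow all constants to depend also on $b$.

We work with the chordal metric
\[
\sigma(x,y)=\frac{|x-y|}{\langle x\rangle\langle y\rangle}\le1
\]
and its closed balls $\Sigma(x,\rho)$. The spherical measure $\nu(dx)=\langle x\rangle^{-2n}dx$ satisfies $\nu(\Sigma(x,\rho))\le C\rho^n$. We have $J(x,y)=\psi(x)\psi(y)j(x,y)$, where $j=A(n,\alpha)\sigma^{-n-\alpha}$. For $0<\delta\le1$ define
\[
v=V_q\psi,\qquad m(dx)=v(x)\psi(x)\,dx,\qquad j_\delta=j1_{\{\sigma>\delta\}},\qquad\Lambda_\delta(x)=1+\int j_\delta(x,y)\,m(dy).
\]
By (a), $v$ is bounded, and it is bounded away from zero on compact subsets of $D$. In particular $m$ is finite.

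Let $T_\delta$ be the time of the first jump with $\sigma(X_{t-},X_t)>\delta$. Set
\[
V^\delta(x,y)=G_D(x,y)E^x_y[e_q(\zeta);\,T_\delta\ge\zeta],\qquad Q_\delta(x,y)=\frac{V^\delta(x,y)}{v(x)v(y)} .
\]
These kernels are symmetric by time reversal, and $V^1=V_q$. As in (\ref{e:V}),
\[
V^\delta f(x)=E^x\int_0^{\tau_D\wedge T_\delta}e_q(t)f(X_t)\,dt .
\]
{\it The kernels $Q_\delta$ and $j_\delta$, and the kernel $i_\delta$ below, act and are composed with respect to $m$.} Let $\delta<\delta'\le1$. Using (\ref{e:h}), the strong Markov property at $T_\delta$ and the L\'evy system formula, we obtain at every point off the diagonal
\begin{equation}\label{e:res}
Q_{\delta'}=Q_\delta+Q_\delta(j_\delta-j_{\delta'})Q_{\delta'} .
\end{equation}
The definition of $v$ says that $Q_11=1$, and $j_1=0$. Hence (\ref{e:res}) with $\delta'=1$ gives
\begin{equation}\label{e:mass}
Q_\delta\Lambda_\delta=1,\qquad\hbox{that is,}\qquad V^\delta(\psi\Lambda_\delta)=v .
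\end{equation}

\begin{lemma}\label{l:vol}
For $x,y\in D$ and $0<\rho\le\delta\le1$,
\begin{description}
\item{(1)} $m(\Sigma(x,\rho))\le C\rho^n\delta^\alpha\Lambda_\delta(x)$;
\item{(2)} $\Lambda_\delta(x)\asymp1+\int(\delta+\sigma(x,u))^{-n-\alpha}m(du)$, and $\Lambda_\delta(y)\le C(1+\sigma(x,y)/\delta)^{n+\alpha}\Lambda_\delta(x)$;
\item{(3)} $\Lambda_\delta(x)\le\Lambda_\rho(x)\le C(\delta/\rho)^\alpha\Lambda_\delta(x)$, and $\int_{\Sigma(x,\delta)}\sigma(x,u)^2j(x,u)\,m(du)\le C\delta^2\Lambda_\delta(x)$.
\end{description}
\end{lemma}

\pf By (a), it is enough to prove (1) when $q=0$, so that $v=G_D\psi$. The density of $m$ with respect to $\nu$ is then
\[
F(y)=\int_D\widehat G_D(y,u)\,\nu(du),\qquad\widehat G_D(y,u)=\langle y\rangle^{n-\alpha}\langle u\rangle^{n-\alpha}G_D(y,u).
\]
We claim that
\begin{equation}\label{e:F}
F(y)\le C\delta^\alpha\Big(1+\int_{\sigma(y,u)\ge3\delta}\sigma(y,u)^{-n-\alpha}m(du)\Big).
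\end{equation}
Let $y^*=y/|y|^2$ and $D^*=(D\setminus\{0\})^*$. Points are polar, and the Kelvin transform formula \cite{BZ} reads
\[
G_{D^*}(y^*,u^*)=|y|^{n-\alpha}|u|^{n-\alpha}G_D(y,u).
\]
Thus inversion preserves $\sigma$, $\nu$ and $\widehat G$, and we may assume $|y|\le1$. Then $F(y)\le Cv(y)\le CG\psi(y)\le C$, which proves (\ref{e:F}) for $\delta\ge1/12$.

For $\delta<1/12$, let $U=D\cap B(y,24\delta)$ and write $v=G_U\psi+f$. Lemma \ref{l:BKK}(2) applies to $f$, and $f\le v$. Therefore
\[
v(y)\le C\delta^\alpha\Big(1+\int_{|u-y|\ge12\delta}|u-y|^{-n-\alpha}v(u)\,du\Big).
\]
Here $|u-y|^{-n-\alpha}v(u)\,du\le\sigma(y,u)^{-n-\alpha}m(du)$. Since $|y|\le1$, we also have $\sigma(y,u)\ge(|u-y|\wedge1)/4\ge3\delta$ on the region of integration. This proves (\ref{e:F}).

If $\sigma(x,y)\le\delta$ and $\sigma(y,u)\ge3\delta$, then $2\delta\le\sigma(x,u)\le\frac43\sigma(y,u)$. So $F\le C\delta^\alpha\Lambda_\delta(x)$ on $\Sigma(x,\delta)$, and (1) follows. Part (2) follows from (1) with $\rho=\delta$ and the triangle inequality. Part (3) follows by summing (1) over dyadic shells, using $0<\alpha<2$. \qed

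\begin{lemma}\label{l:CT}
There is a constant $\theta\in(0,1]$ such that, for $a\in D$, $\eta=\exp(\theta\sigma(a,\cdot)/\delta)$ and bounded $f\ge0$,
\[
\int\eta^2(Q_\delta f)^2\Lambda_\delta\,dm\le4\int\eta^2f^2\Lambda_\delta^{-1}dm .
\]
\end{lemma}

\pf Let $U$ be open with compact closure in $D$. On $\FF_U$ consider the form
\[
\EE_\delta(\phi,\phi')=\EE(\phi,\phi')-\int q\phi\phi'dx+\iint_{\sigma>\delta}\phi(x)\phi'(y)J(x,y)\,dx\,dy .
\]
It is closed and bounded below, because $q1_U\in\KK_{n,\alpha}$ and the last term is bounded on $L^2(U)$. By Duhamel's formula and the L\'evy system, its semigroup is $E^x[e_q(t)f(X_t);\,t<\tau_U\wedge T_\delta]$. Let $V^\delta_U\le V^\delta$ be the time integral of this semigroup.

The function $w=\psi\Lambda_\delta/v$ is bounded away from $0$ and $\infty$ on $U$, and $V_U^\delta(wv)\le v$ by (\ref{e:mass}). By Schur's test, $f\mapsto V^\delta_U(wf)$ has norm at most $1$ on $L^2(U,w\,dx)$. In particular $V_U^\delta$ is bounded on $L^2(U)$. By the spectral theorem, the operator of $\EE_\delta$ is then strictly positive, with inverse $V_U^\delta$. Lemma \ref{l:BS} gives
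\begin{equation}\label{e:hardy}
\EE_\delta(\phi,\phi)\ge\int(\phi/v)^2\Lambda_\delta\,dm,\qquad\phi\in\FF_U .
\end{equation}

Take $\phi=V_U^\delta(\psi f)$ and $u=\phi/v$. Since $\eta$ is bounded and Lipschitz, $\eta\phi$ and $\eta^2\phi$ belong to $\FF_U$, and $\EE_\delta(\phi,\eta^2\phi)=\int\eta^2fu\,dm$. Expanding the integrands shows that
\[
\EE_\delta(\eta\phi,\eta\phi)-\EE_\delta(\phi,\eta^2\phi)=\frac12\iint_{\sigma\le\delta}(\eta(x)-\eta(y))^2u(x)u(y)j(x,y)\,m(dx)m(dy).
\]
For $\sigma(x,y)\le\delta$ we have $(\eta(x)-\eta(y))^2\le2\theta^2\delta^{-2}\sigma(x,y)^2\eta(x)\eta(y)$. By symmetry and Lemma \ref{l:vol}(3), the right side of the last display is at most $C\theta^2\int\eta^2u^2\Lambda_\delta\,dm$. Choose $\theta$ with $C\theta^2\le1/2$. Then (\ref{e:hardy}), applied to $\eta\phi$, gives
\[
\frac12\int\eta^2u^2\Lambda_\delta\,dm\le\int\eta^2fu\,dm .
\]
Apply the Cauchy--Schwarz inequality and let $U\uparrow D$, so that $u\uparrow Q_\delta f$. \qed

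We now pass from this $L^2$ estimate to estimates valid at every starting point. Put
\[
i_\delta=j_{\delta/2}-j_\delta,\qquad\pi_\delta(x,\rho)=\int_{\sigma(x,a)>\rho}Q_\delta(x,a)\Lambda_\delta(a)\,m(da).
\]
By (\ref{e:mass}), $\pi_\delta\le1$.

\begin{lemma}\label{l:exp}
There is a constant $\gamma>0$ such that, for $x,a,a'\in D$, $0<\delta\le1$ and $\rho>0$,
\begin{description}
\item{(1)} $(i_\delta+i_\delta Q_\delta i_\delta)(a,a')\le C\delta^{-n-\alpha}e^{-\gamma\sigma(a,a')/\delta}$;
\item{(2)} $\pi_\delta(x,\rho)\le Ce^{-\gamma\rho/\delta}$;
\item{(3)} $\int Q_\delta(x,y)e^{\gamma\sigma(x,y)/\delta}m(dy)\le C/\Lambda_\delta(x)$.
\end{description}
\end{lemma}

\pf (1) Let $k_a=i_\delta(a,\cdot)$, $u_a=Q_\delta k_a$ and $\eta=\exp(\theta\sigma(a,\cdot)/\delta)$. We have $k_a\le C\delta^{-n-\alpha}1_{\Sigma(a,\delta)}$. Lemma \ref{l:vol}(1) and (2), followed by Lemma \ref{l:CT}, give
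\begin{equation}\label{e:ua}
\int k_a^2\Lambda_\delta^{-1}dm\le C\delta^{-n-\alpha},\qquad\int\eta^2u_a^2\Lambda_\delta\,dm\le C\delta^{-n-\alpha}.
\end{equation}
Now $(i_\delta Q_\delta i_\delta)(a,a')=\int u_ak_{a'}\,dm$, and $\eta\ge e^{-1}\eta(a')$ where $k_{a'}\ne0$. So the Cauchy--Schwarz inequality gives (1) for any $\gamma\le\theta$.

(2) Both parts of Lemma \ref{l:vol}(2) together give
\[
\int\eta^{-1}\Lambda_\delta\,dm\le C\Lambda_\delta(a)\int\Big(1+\frac{\sigma(a,y)}\delta\Big)^{-n-\alpha}m(dy)\le C\delta^{n+\alpha}\Lambda_\delta(a)^2 .
\]
With (\ref{e:ua}) and the Cauchy--Schwarz inequality, this yields $\int\eta^{1/2}u_a\Lambda_\delta\,dm\le C\Lambda_\delta(a)$. Hence, if every point of a set $Y\subset D$ is at chordal distance at least $\ell$ from $a$,
\begin{equation}\label{e:far}
i_\delta Q_\delta(\Lambda_\delta1_Y)(a)=\int_Yu_a\Lambda_\delta\,dm\le Ce^{-\theta\ell/(2\delta)}\Lambda_\delta(a).
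\end{equation}
Take $Y=D\setminus\Sigma(x,\rho+\ell)$. By (\ref{e:res}),
\[
\pi_\delta(x,\rho+\ell)=Q_{\delta/2}\big[\Lambda_\delta1_Y+i_\delta Q_\delta(\Lambda_\delta1_Y)\big](x).
\]
By (\ref{e:mass}), the function in brackets is everywhere at most $\Lambda_\delta+i_\delta1=\Lambda_{\delta/2}$. By (\ref{e:far}), on $\Sigma(x,\rho)$ it is at most $Ce^{-\theta\ell/(2\delta)}\Lambda_{\delta/2}$. Therefore
\begin{equation}\label{e:rec}
\pi_\delta(x,\rho+\ell)\le\pi_{\delta/2}(x,\rho)+Ce^{-\theta\ell/(2\delta)} .
\end{equation}

Next we show that $\pi_\delta(x,\rho)\to0$ as $\delta\downarrow0$, for fixed $x$ and $\rho$. Let $T$ be the first exit time from $\Sigma(x,\rho)$; it is positive almost surely. The strong Markov property and (\ref{e:mass}) give
\[
v(x)\pi_\delta(x,\rho)\le E^x[e_q(T)v(X_T);\,T<\tau_D\wedge T_\delta].
\]
By (\ref{e:V}), $E^x[e_q(T)v(X_T);\,T<\tau_D]\le v(x)<\infty$. Since $X$ has jumps in every time interval, $T_\delta\downarrow0$ almost surely. So dominated convergence applies.

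Now iterate (\ref{e:rec}), using the scale $2^{-k}\delta$ and $\ell_k=2^{-k/2}\rho/8$ at step $k\ge0$. Since $\sum_k\ell_k<\rho/2$, the remainder after $k$ steps is at most $\pi_{2^{-k}\delta}(x,\rho/2)$, which tends to $0$. For $\rho\ge\delta$ we obtain
\[
\pi_\delta(x,\rho)\le C\sum_{k\ge0}\exp\Big(-\frac{\theta2^{k/2}\rho}{16\delta}\Big)\le Ce^{-\theta\rho/(16\delta)} .
\]
For $\rho<\delta$ this bound follows from $\pi_\delta\le1$.

(3) Take $\gamma=\theta/64$. By Lemma \ref{l:vol}(2), $\Lambda_\delta(x)\le Ce^{\gamma\sigma(x,y)/\delta}\Lambda_\delta(y)$. The tail bound just proved shows that $e^{2\gamma\sigma(x,y)/\delta}$ has integral at most $C$ against $Q_\delta(x,y)\Lambda_\delta(y)\,m(dy)$. \qed

\noindent{\bf Proof of Theorem \ref{t:one}.} Let $x\ne y$ and $r=\sigma(x,y)$, and put
\[
\Phi(x,y)=\frac{r^{-n-\alpha}}{\Lambda_r(x)\Lambda_r(y)} .
\]

{\it Lower bound.} By Lemma \ref{l:exp}(2) there is a constant $\ee\in(0,1/2)$ such that $\pi_\delta(\cdot,r/4)\le1/2$ for $\delta=\ee r$. By Lemma \ref{l:vol}, $\Lambda_\delta\le C\Lambda_r(x)$ on $D\cap\Sigma(x,r/4)$. So (\ref{e:mass}) gives
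\[
\int_{\Sigma(x,r/4)}Q_\delta(x,a)\,m(da)\ge\frac1{C\Lambda_r(x)},
\]
and the same holds at $y$. On $\Sigma(x,r/4)\times\Sigma(y,r/4)$ we have $j_\delta\ge C^{-1}r^{-n-\alpha}$. Hence, by (\ref{e:res}),
\[
Q_1(x,y)\ge(Q_\delta j_\delta Q_\delta)(x,y)\ge C^{-1}\Phi(x,y).
\]

{\it Upper bound.} Combining (\ref{e:res}) with its transpose gives
\[
Q_\delta=Q_{\delta/2}+Q_{\delta/2}(i_\delta+i_\delta Q_\delta i_\delta)Q_{\delta/2}.
\]
By Lemma \ref{l:exp}(1) and (3), the triangle inequality and $\Lambda_{\delta/2}\ge\Lambda_\delta$,
\begin{equation}\label{e:step}
Q_\delta(x,y)\le Q_{\delta/2}(x,y)+\frac{C\delta^{-n-\alpha}e^{-\gamma r/\delta}}{\Lambda_\delta(x)\Lambda_\delta(y)} .
\end{equation}
Suppose that $V_q(x,y)<\infty$. Since $T_\delta\downarrow0$ under $P^x_y$ as well, dominated convergence gives $Q_\delta(x,y)\to0$ as $\delta\downarrow0$. Sum (\ref{e:step}) over $\delta=2^{-k}$, $k\ge0$. For $\delta\le r$ use $\Lambda_\delta\ge\Lambda_r$. For $\delta>r$ use $\Lambda_\delta\ge C^{-1}(r/\delta)^\alpha\Lambda_r$, from Lemma \ref{l:vol}(3). Since $n>\alpha$, we get
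\[
Q_1(x,y)\le C\Phi(x,y)\Big(\sum_{\delta\le r}(r/\delta)^{n+\alpha}e^{-\gamma r/\delta}+\sum_{\delta>r}(r/\delta)^{n-\alpha}\Big)\le C\Phi(x,y).
\]

{\it Conclusion.} We have shown that $V_q(x,y)\asymp v(x)v(y)\Phi(x,y)$ wherever $V_q(x,y)$ is finite. This applies in particular to $q=0$, for all $x\ne y$. By (a), the functions $v$ and $\Phi$ for $q$ are comparable to those for the zero potential. Hence $c^{-1}\le E^x_y[e_q(\zeta)]\le c$ whenever this expectation is finite.

It remains to show that it is always finite. Fix $y$. Since $V_q\psi(y)<\infty$, we have $E^u_y[e_q(\zeta)]\le c$ for almost every $u$. The law of $X_t$ on $\{t<\zeta\}$ is absolutely continuous, so for every $x\ne y$ the Markov property gives
\[
E^x_y[e_q(\zeta)/e_q(t);\,t<\zeta]\le c .
\]
Let $t\downarrow0$ and apply Fatou's lemma. \qed

\begin{corollary}\label{c:one}
Let $q$ be locally in the Kato class. Each of the following conditions, when it applies, is equivalent to two-sided bounds $c^{-1}\le E^x_z[e_q(\zeta)]\le c$ for all $x\in D$ and all $z\in\RR^n\setminus(\partial D\cup\{x\})$.
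\begin{description}
\item{(1)} For one point $w\notin\overline D$, the function $x\mapsto E^x_w[e_q(\zeta)]$ is bounded away from $0$ and $\infty$.
\item{(2)} (For bounded $D$.) The ratio $E^x[\int_0^{\tau_D}e_q(t)\,dt]/E^x[\tau_D]$ is bounded away from $0$ and $\infty$.
\end{description}
\end{corollary}

\pf For $w\notin\overline D$, the law $P^x_w$ is the mixture of the laws $P^x_y$ with weight $G_D(x,y)J(y,w)\,dy/K_D(x,w)$. Therefore
\[
E^x_w[e_q(\zeta)]=\frac{V_q(J(\cdot,w))(x)}{G_D(J(\cdot,w))(x)} .
\]
The function $J(\cdot,w)$ is comparable to $\psi$ on $D$, and so is the constant $1$ when $D$ is bounded. Hence (1) and (2) are each equivalent to condition (a) of Theorem \ref{t:one}. The same formula carries the bounds in (b) over to all exterior poles. \qed

\noindent{\bf Remark.} The ordinary gauge cannot serve as the test in Corollary \ref{c:one}, as the example in Section 5 shows. Boundary poles are left out of the corollary because, for $q$ this general, $\int_0^\zeta q(X_t)\,dt$ need not converge absolutely under $P^x_z$. They are covered by Theorems \ref{t:gen} and \ref{t:cgt}.

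\end{document}
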